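\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\mf}{\mathfrak}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{W_{\geq -1}}
\newcommand{\del}{\partial}
\newcommand{\hL}{\widehat{L}}
\newcommand{\oL}{\overline{L}}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
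\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\title{Cohomology and rigidity of subalgebras of vector fields on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety in characteristic 0, and let $L$ be a subalgebra of finite codimension in the Lie algebra $\Vect(X)$ of vector fields on $X$. We prove that $\Ext^q_{U(L)}(M,\Der(\kk(X)))=0$ for all $q$ and all finite-dimensional $M$. We also prove that $H^q(\Vect(X);\Vect(X))=0$ for all $q$ when $X$ is smooth. No continuity is required of cochains.

For normal $X$, we deduce that $\Vect(X)$ is terminal among Lie algebras containing $L$ with finite codimension. In particular, derivations and isomorphisms of $L$ extend to $\Vect(X)$. This takes Buzaglo's rigidity theorems from the line to every dimension. For smooth $X$, we show that $H^q(L;\kk)$ and $H^q(L;L)$ are finite-dimensional. On curves, we express $H^*(L;L)$ as a product of a local and a topological factor, and compute $\dim H^2(L;L)$ for every submodule-subalgebra.
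\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic 0. Varieties are irreducible and have positive dimension. Unless we say otherwise, Lie algebra cohomology is computed with all alternating multilinear cochains.

Consider the Witt algebra $W=\kk[t,t^{-1}]\del$, with basis $e_i=t^{i+1}\del$, and its subalgebras $W_{\geq k}=t^{k+1}\kk[t]\del$. Buzaglo \cite{Buzaglo} proved that every derivation of an infinite-dimensional subalgebra $L\subseteq\W$ is induced by an element of $\W$. Thus $H^1(L;L)\cong H^0(L;\W/L)$, and for $L=f\W$ this space has dimension $\deg(f)-\deg(\rad(f))$. He also showed that isomorphisms between subalgebras of finite codimension extend to $\W$, and that $\W$ is the universal ``completely non-split'' extension of each of them. The paper \cite{Buzaglo} treats subalgebras of $W$ of finite codimension as well. Buzaglo and Ingalls \cite{BI}, extending \cite{BB}, have since reduced infinite-dimensional algebras of vector fields on any smooth affine curve to the case of finite codimension. In higher dimension, there are results on isomorphisms \cite{Grabowski,Siebert} and on first cohomology \cite{Skryabin} for Lie algebras which are also modules over the ring of functions.

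Less is known in higher cohomological degree. The vanishing of $H^q(W;W)$ is due to Fialowski and Schlichenmaier for $q=2$ (see \cite{Schlichenmaier}) and to Ecker and Schlichenmaier \cite{ES} for $q=3$. The groups $H^2(W_{\geq k};W_{\geq k})$ were found for $k=1,2,3$ in \cite{Fialowski,FP,Kochetkov}. On general smooth affine varieties, Hennion and Kapranov \cite{HK} computed the cohomology of vector fields with trivial coefficients. Billig and Dykes \cite{BD} treated tensor coefficients, using only cochains which are differential operators. For continuous cochains on smooth manifolds, see \cite{Fuks,Tsujishita}.

Our first theorem applies to all varieties and all degrees. Let $X$ be an affine variety, possibly singular, with function field $K$, and put $\Vect(X)=\Der(\kk[X])$. We call a subalgebra $L\subseteq\Vect(X)$ \emph{large} if it contains $s\Vect(X)$ for some nonzero function $s$. Subalgebras of finite codimension are large (Lemma \ref{lem:large}). Let $Z$ be the set of points where $X$ is singular or $L$ does not span the tangent space, and let $\hL$ be the completion of $L$ along $Z$.

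\begin{thm}\label{thm:A}
Let $L$ be a large subalgebra of $\Vect(X)$, let $M$ be a finite-dimensional $L$-module, and let $q\geq 0$.
\begin{enumerate}
\item We have $\Ext^q_{U(L)}(M,\Der(K))=0$. Consequently,
$$\Ext^q_{U(L)}(M,L)\cong\Ext^{q-1}_{U(L)}(M,\Der(K)/L),$$
and $\Der(L)$ is the normaliser of $L$ in $\Der(K)$.
\item We have $\Ext^q_{U(L)}(M,L)\cong\Ext^q_{U(L)}(M,\hL)$. In particular, if $X$ is smooth, then
$$H^q(\Vect(X);\Vect(X))=0\quad\text{for all }q.$$
\item If $X$ is smooth, $L$ has finite codimension, and $q<\dim(X)$, then $\Ext^q_{U(L)}(M,L)\cong\Ext^{q-1}_{U(L)}(M,\Vect(X)/L)$.
\end{enumerate}
\end{thm}

On a smooth curve, part (1) holds for every infinite-dimensional subalgebra (Corollary \ref{cor:curves}). Buzaglo's theorem on derivations corresponds to $X=\Aa^1$, $M=\kk$ and $q=1$. The cases $q=0,1$ of Theorem \ref{thm:A} also give a universal property which needs no non-splitting hypothesis.

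\begin{thm}\label{thm:B}
Let $X$ be a normal affine variety, and let $L$ be a subalgebra of $\Vect(X)$ of finite codimension.
\begin{enumerate}
\item If $\oL$ is any Lie algebra containing $L$ with finite codimension, then the inclusion of $L$ extends uniquely to a homomorphism $\oL\to\Vect(X)$. Its kernel is the largest finite-dimensional ideal of $\oL$.
\item $\Der(L)$ is the normaliser of $L$ in $\Vect(X)$.
\item If $X'$ is a normal affine variety and $L'\subseteq\Vect(X')$ has finite codimension, then every isomorphism $L\to L'$ extends uniquely to an isomorphism $\Vect(X)\to\Vect(X')$.
\end{enumerate}
\end{thm}

Normality cannot be dropped (Remark \ref{rem:sharp}). By Siebert's theorem \cite{Siebert} that $\Vect(X)$ determines a normal affine variety $X$, part (3) shows that $L$ alone determines $X$.

We next turn to the size of the cohomology.

\begin{thm}\label{thm:C}
Let $X$ be a smooth affine variety, and let $L\subseteq\Vect(X)$ have finite codimension. Then $H^q(L;L)$ and $H^q(L;M)$ are finite-dimensional for every $q$ and every finite-dimensional $L$-module $M$.
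\end{thm}

The case $M=\kk$ is the homological half of the conjecture that closes the introduction of \cite{FKK}. Our proof uses the results of that paper for affine space, together with \cite{HK}.

For curves we can be more explicit. Write $h_k(z)=\sum_q\dim H^q(W_{\geq k};W_{\geq k})z^q$.

\begin{thm}\label{thm:D}
Let $X$ be a smooth affine curve of genus $g$ with $p$ points at infinity, and let $b=2g+p-1$. Let $L$ consist of the vector fields vanishing to order at least $m_i\geq1$ at distinct points $x_1,\dots,x_r$, and let $d=\sum m_i$. Then
$$\sum_q\dim H^q(L;L)z^q=\frac{1}{(1+z)^{b}(1-z)^{d+b-1}}\sum_{i=1}^r(1-z)^{m_i-1}h_{m_i-1}(z).$$
Moreover, $\dim H^1(L;L)=d-r$ and
$$\dim H^2(L;L)=d(d-r)+\sum_{i=1}^r\min(m_i-1,3).$$
If all $m_i\leq2$, then the whole series is $(d-r)z(1+z)^{1-b}(1-z)^{-d-b}$.
\end{thm}

The algebras $f\W$ and $fW$ are the cases $b=0$ and $b=1$. A version for arbitrary subalgebras of finite codimension is Theorem \ref{thm:product}. One question remains open here: for $k\geq2$, we determine $h_k(z)$ only up to the coefficient of $z^2$.

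The paper is organised as follows. Section \ref{sec:large} collects facts about large subalgebras. In Section \ref{sec:diagonal}, we show that the complex of all cochains is flat over the algebra of cochains which depend only on jets at finitely many points. The idea is the diagonal filtration of Gelfand and Fuks \cite{GF}, which Hennion and Kapranov brought into algebraic geometry using factorisation algebras. The relative form that we need follows from the Artin--Rees lemma, which is also applied along diagonals in \cite{FKK}.

In Section \ref{sec:vanishing}, we reduce Theorem \ref{thm:A} to isotropy subalgebras, as is done for differential cochains in \cite{BD}. Flatness then lets us use a formal Euler field as if it were globally defined. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:rigidity}, \ref{sec:global} and \ref{sec:curves}. The proofs of Theorems \ref{thm:A} and \ref{thm:B} use only textbook results.

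\section{Large subalgebras}\label{sec:large}

We first fix notation. Let $X$ be an affine variety of dimension $n$, and write $A=\kk[X]$, $K=\kk(X)$ and $\V=\Vect(X)$. As in \cite{Buzaglo}, a \emph{submodule-subalgebra} is a Lie subalgebra of $\V$ which is also an $A$-submodule.

\begin{dfn}
For a large subalgebra $L\subseteq\V$, let $Z$ be the union of the singular locus of $X$ and the support of $\V/AL$. This is a proper closed subset, and we denote its ideal by $I$.
\end{dfn}

If $X$ is smooth and $L$ has finite codimension, then $Z$ is finite. The next lemma rests on a standard commutator trick; compare \cite{Grabowski} and \cite[Proposition 3.2.7]{PS}.

\begin{lem}\label{lem:large}
A subalgebra $L'$ of finite codimension in a large subalgebra $L$ is large.
\end{lem}
\begin{proof}
We may assume that $L=s\V$. The kernel $L''$ of $L'\to\mf{gl}(L/L')$ has finite codimension in $L$ and satisfies $[L'',L]\subseteq L'$. Let $0\neq\xi\in L''$. The functions $a$ with $a\xi\in L''$ form a subspace of finite codimension in $A$. The space $\xi(A)$ is infinite-dimensional, so one of these functions has $\xi(a)\neq0$. For all $a'\in A$,
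\begin{equation}\label{eq:trick}
2a'\xi(a)\xi=[\xi,aa'\xi]-[a\xi,a'\xi],
\end{equation}
and thus $A\xi(a)\xi\subseteq L'$. Now $L''$ meets $A\eta$ nontrivially for each nonzero $\eta\in L$, so it contains a $K$-basis of $\Der(K)$. Hence $L'$ contains an $A$-submodule of rank $n$. Since $\V$ is a finitely generated $A$-module, $L'$ is large.
\end{proof}

\begin{lem}\label{lem:ideal}
Let $L$ be large, let $J$ be an ideal of $L$ of finite codimension, and let $\mf a$ be the largest $A$-submodule of $\V$ contained in $J$. Then $\mf a$ is an ideal of $L$, and $I^N\V\subseteq\mf a$ for some $N$. If $X$ is smooth, then $L$ preserves $I$.
\end{lem}
\begin{proof}
The identity $a[\xi,\eta]=[\xi,a\eta]-\xi(a)\eta$ shows that $\mf a$ is an ideal of $L$. It also shows that the annihilator $\mf b\subseteq A$ of $\V/\mf a$ is stable under $L$. By Lemma \ref{lem:large}, $\mf b\neq0$.

Let $x\notin Z$, and choose an element of $\mf b$ with the least order of vanishing at $x$. Since $L$ spans $T_xX$, a positive order could be lowered by applying an element of $L$. So $x\notin V(\mf b)$. Thus $V(\mf b)\subseteq Z$, and $I^N\subseteq\mf b$ for some $N$.

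If $X$ is smooth, then $\mf b\V\subseteq L$ gives $Z\subseteq V(\mf b)$, so $I=\sqrt{\mf b}$. In characteristic 0, a derivation preserving an ideal preserves its radical.
\end{proof}

In particular, $I^N\V\subseteq L$ for large $N$, and we define $\hL=\varprojlim L/I^N\V$. This is an $L$-submodule of $\widehat\V=\V\otimes_A\widehat A$, where $\widehat A$ is the $I$-adic completion of $A$. Note that $\widehat\V/\hL=\V/L$.

\section{The diagonal filtration}\label{sec:diagonal}

We will need the results of this section over residue fields, so we change the setting. Let $\FF$ be any field of characteristic 0, let $A$ be a finitely generated commutative $\FF$-algebra, and let $X=\Spec(A)$. Fix a submodule-subalgebra $\mf g\subseteq\Der_\FF(A)$ and a finite set $Z$ of rational points, with ideal $I$.

\begin{dfn}\label{dfn:local}
Let $L\subseteq\mf g$ be a subalgebra containing $I^N\mf g$ for some $N$, and let $M$ be a finite-dimensional $L$-module killed by $I^N\mf g$. Let $C^*_Z(L;M)\subseteq C^*(L;M)$ consist of the cochains which, for some $N'$, vanish whenever one argument lies in $I^{N'}\mf g$. We put
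$$\mf g^\vee=\bigcup_N(\mf g/I^N\mf g)^*,\qquad G=C^*_Z(\mf g;\FF)=\Lambda(\mf g^\vee),\qquad C=C^*(\mf g;\FF).$$
\end{dfn}

The bracket is $I$-adically continuous, so $C^*_Z(L;M)$ is a subcomplex and $G$ is a dg subalgebra of $C$.

A dg $G$-module $P$ is \emph{flat} if $D\otimes_GP$ is acyclic for every acyclic dg $G$-module $D$. We use two standard facts. First, $P$ is flat if it has an exhaustive filtration $0=P_{-1}\subseteq P_0\subseteq\cdots$ with $P_j/P_{j-1}\cong G\otimes Q_j$, where the $Q_j$ are complexes of vector spaces. Indeed, this filtration splits if we forget differentials, so $D\otimes_GP$ is filtered with quotients $D\otimes Q_j$. Second, a quasi-isomorphism between flat modules remains one after tensoring with any dg module $D$. This is seen by replacing $D$ with a semifree resolution.

\begin{thm}\label{thm:flat}
The dg $G$-module $C$ is flat. For $L$ and $M$ as in Definition \ref{dfn:local}, multiplication induces an isomorphism of complexes
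$$C^*_Z(L;M)\otimes_GC\cong C^*(L;M).$$
In particular, if $C_Z^*(L;M)$ is acyclic, then $H^*(L;M)=0$.
\end{thm}

For the proof, we introduce supports of multilinear forms. The space $\mf g^{\otimes q}$ is a finitely generated $A^{\otimes q}$-module. For a closed subset $Y\subseteq X^q$ with ideal $I_Y$, let $\D_Y$ be the space of linear forms on $\mf g^{\otimes q}$ which vanish on $I_Y^N\mf g^{\otimes q}$ for some $N$. We say that these forms are \emph{supported on $Y$}.

\begin{lem}\label{lem:support}
Let $Y,Y'\subseteq X^q$ be closed.
\begin{enumerate}
\item $\D_{Y\cap Y'}=\D_Y\cap\D_{Y'}$ and $\D_{Y\cup Y'}=\D_Y+\D_{Y'}$.
\item $\D_{Z^p\times Y}=(\mf g^\vee)^{\otimes p}\otimes\D_Y$.
\item Let $\delta\colon X^q\to X^{q+1}$ repeat the first coordinate. If $c\in\D_Y$, then the form $c([\xi_0,\xi_1],\xi_2,\dots,\xi_q)$ is supported on $\delta(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Only the inclusion $\D_{Y\cup Y'}\subseteq\D_Y+\D_{Y'}$ needs proof. Put $T=\mf g^{\otimes q}$, and suppose that $c$ kills $I_Y^mI_{Y'}^mT$. By the Artin--Rees lemma, $c$ kills $I_Y^NT\cap I_{Y'}^mT$ for large $N$. So there is a linear form $c_1$ which is zero on $I_Y^NT$ and agrees with $c$ on $I_{Y'}^mT$. Then $c_1\in\D_Y$ and $c-c_1\in\D_{Y'}$.

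(2) This holds because $\mf g/I^N\mf g$ is finite-dimensional.

(3) Let $A^{\otimes(q+1)}$ act on $\mf g^{\otimes q}$ through $\delta^*$. By the Leibniz rule, the map $\mf g^{\otimes(q+1)}\to\mf g^{\otimes q}$ which brackets the first two factors is a differential operator of order at most one. It therefore sends $I_{\delta(Y)}^{N+1}\mf g^{\otimes(q+1)}$ into $I_Y^N\mf g^{\otimes q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
For $j\geq0$, define closed subsets of $X^q$ by their geometric points:
\begin{align*}
\Delta_j&=\{\text{tuples with at most $j$ distinct entries}\},\\
Y_j&=\{\text{tuples with at most $j$ distinct entries outside $Z$}\}.
\end{align*}
Put $Y_{-1}=\emptyset$. These sets are stable under permuting and repeating entries. By Lemma \ref{lem:support}(3), the cochains supported on $Y_j$ form a subcomplex $\F_j\subseteq C$, and those supported on $\Delta_j$ form a subcomplex $\F_j'\subseteq\F_j$. Each $\F_j$ is a $G$-submodule, and it contains all cochains of degree at most $j$. Put $Q_j=\F'_j/(\F'_j\cap\F_{j-1})$. To prove flatness, it suffices to show that multiplication
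\begin{equation}\label{eq:gr}
G\otimes Q_j\to\F_j/\F_{j-1},
\end{equation}
which is a map of dg $G$-modules, is bijective.

Fix $q$. For $S\subseteq\{1,\dots,q\}$, let $Y^S=Z^S\times\Delta_j$, where $\Delta_j$ is taken in the coordinates outside $S$. Then $Y_j=\bigcup_SY^S$. If $S\neq S'$, then $Y^S\cap Y^{S'}\subseteq Y_{j-1}$. Indeed, if say $S'\not\subseteq S$, then one of the at most $j$ values of the coordinates outside $S$ lies in $Z$. Furthermore, $Y^S\cap Y_{j-1}=Z^S\times(\Delta_j\cap Y_{j-1})$. Parts (1) and (2) of Lemma \ref{lem:support} now give
$$\D_{Y_j}/\D_{Y_{j-1}}=\bigoplus_S\D_{Y^S}/\D_{Y^S\cap Y_{j-1}}=\bigoplus_S(\mf g^\vee)^{\otimes S}\otimes\bigl(\D_{\Delta_j}/\D_{\Delta_j\cap Y_{j-1}}\bigr).$$
The symmetric group permutes the summands, and taking alternating parts is exact in characteristic 0. The alternating part of the left side is $(\F_j/\F_{j-1})^q$. That of the right side is $\bigoplus_p\Lambda^p(\mf g^\vee)\otimes Q_j^{q-p}$, and the identification is the shuffle product. Hence \eqref{eq:gr} is bijective.

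Finally, the annihilator $L^\perp\subseteq\mf g^*$ is finite-dimensional and lies in $\mf g^\vee$. Choosing a complement to $L$ in $\mf g$, we see that, as graded modules,
$$C^*(L;M)=(C/L^\perp C)\otimes M,\qquad C^*_Z(L;M)=(G/L^\perp G)\otimes M.$$
So the multiplication map in the statement, which is a chain map, is bijective.
\end{proof}

\section{Vanishing of Ext groups}\label{sec:vanishing}

We return to the notation of Section \ref{sec:large}. Theorem \ref{thm:A} will follow from a vanishing result for vector fields away from $Z$, in which we allow a twist by a flat connection.

\begin{prop}\label{prop:vanishing}
Let $L\subseteq\V$ be large, and let $M$ be a finite-dimensional $L$-module. Let $B$ be a localisation of $A$ with $IB=B$, and let $\E$ be any $B$-module with a flat connection. Then
$$\Ext^q_{U(L)}(M,\Der(B)\otimes_B\E)=0\quad\text{for all }q.$$
\end{prop}

Here $L$ acts by $\xi\cdot(\eta\otimes e)=[\xi,\eta]\otimes e+\eta\otimes\nabla_\xi e$. We will work one fibre at a time, using the following known lemma.

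\begin{lem}\label{lem:fibres}
Let $B$ be a noetherian ring, and let $P=(\cdots\to P_1\to P_0)$ be a complex of projective $B$-modules, not necessarily finitely generated. If $P\otimes_B\kappa(\mf p)$ is acyclic for every prime $\mf p$, then $P$ is contractible.
\end{lem}
\begin{proof}
It suffices to show that $P$ is acyclic. If it is not, a prime filtration of $B$ gives a prime $\mf p$ such that $P/\mf pP$ is not acyclic. Choose $\mf p$ maximal with this property. For $s\notin\mf p$, a prime filtration of $B/(\mf p,s)$ shows that $P\otimes_BB/(\mf p,s)$ is acyclic. So every such $s$ acts bijectively on $H_*(P/\mf pP)$. This module therefore equals $H_*(P\otimes_B\kappa(\mf p))=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Put $\N=\Der(B)\otimes_B\E$, and let $\mf a$ be the ideal obtained by applying Lemma \ref{lem:ideal} to the annihilator of $M$. Then $B\mf a=\Der(B)$, and this is a projective $B$-module of rank $n$. We have $\Ext^*_{U(L)}(M,\N)=H^*(L;\Hom(M,\N))$. As an $\mf a$-module, $\Hom(M,\N)$ is a finite direct sum of copies of $\N$. By the Hochschild--Serre spectral sequence, it is enough to prove that $H^*(\mf a;\N)=0$.

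\medskip\noindent\textbf{Step 1:} Reduction to the isotropy algebra.

\noindent The free $B$-module $\mathcal A=B\otimes_\kk\mf a$ is a Lie algebroid, with bracket
$$[u\otimes\xi,v\otimes\eta]=uv\otimes[\xi,\eta]+u\xi(v)\otimes\eta-v\eta(u)\otimes\xi.$$
It acts on $\N$ by $(u\otimes\xi)\cdot y=u(\xi\cdot y)$, and $C^*(\mf a;\N)=\Hom_B(\Lambda_B^*\mathcal A,\N)$ is its Chevalley--Eilenberg complex.

The map $\mathcal A\to\Der(B)$ is surjective, so it splits over $B$. Its kernel $\K$ is therefore a projective $B$-module, and it is an ideal of $\mathcal A$. The bracket on $\K$ is $B$-bilinear, and $\K$ acts $B$-linearly on $\Der(B)$ by $(\sum u_i\otimes\xi_i)\cdot\eta=\sum u_i[\xi_i,\eta]$. It acts on $\N$ through the factor $\Der(B)$ alone, because $\sum u_i\nabla_{\xi_i}=\nabla_{\sum u_i\xi_i}=0$.

Let $P=\Lambda^*_B\K\otimes_B\Omega^1_B$ be the chain complex of the Lie $B$-algebra $\K$ with coefficients in the dual of $\Der(B)$. Filter $C^*(\mf a;\N)$ in the manner of Hochschild and Serre: a $q$-cochain has filtration at least $p$ if it vanishes whenever $q-p+1$ arguments lie in $\K$. Since $\K$ acts trivially on $\mathcal A/\K$, the graded pieces are, up to shift,
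$$\Hom_B(P,\Omega_B^p\otimes_B\E),\qquad 0\leq p\leq n.$$
It thus suffices to prove that $P$ is contractible.

\medskip\noindent\textbf{Step 2:} The fibres of $P$ are acyclic.

\noindent Let $\FF$ be the residue field of a prime of $B$. The map $A\to\FF$ defines a rational point $x$ of $X_\FF$. It lies outside $Z$, so it is smooth. The Lie $\FF$-algebra $\mf g=\K\otimes_B\FF$ consists of the elements of $\FF\otimes\mf a$ which vanish at $x$. It is a submodule-subalgebra of $\Vect(X_\FF)$. The $\FF$-linear dual of $P\otimes_B\FF$ is $C^*(\mf g;T_x)$, where $\mf g$ acts on the tangent space by $\xi\cdot\eta(x)=[\xi,\eta](x)$.

Since $I^N\V\subseteq\mf a$, the completion of $\mf g$ at $x$ is the algebra of all formal vector fields in $t_1,\dots,t_n$ vanishing at the origin. The complex $C^*_{\{x\}}(\mf g;T_x)=\Lambda(\mf g^\vee)\otimes T_x$ is its complex of continuous cochains. The Euler field $\sum t_i\del_i$ acts diagonalisably on $\mf g^\vee$ with eigenvalues $0,-1,-2,\dots$, and it acts by $-1$ on $T_x$. Its action on this complex is therefore invertible. It is also null-homotopic, by Cartan's formula. So $C^*_{\{x\}}(\mf g;T_x)$ is acyclic, and Theorem \ref{thm:flat} gives $H^*(\mf g;T_x)=0$.

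Hence $P\otimes_B\FF$ is acyclic, and Lemma \ref{lem:fibres} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Take $B=\E=K$ in Proposition \ref{prop:vanishing}, and use the long exact sequence for $L\subseteq\Der(K)$. For $M=\kk$, vanishing in degree 1 says that every derivation of $L$ is $\ad_\eta$ for some $\eta\in\Der(K)$. Vanishing in degree 0 says that $\eta$ is unique.

(2) Let $s_1,\dots,s_m$ be nonzero generators of $I$, and let $\N$ be $\V$ or $\widehat\V$. The complex
$$\N\to\bigoplus_i\N_{s_i}\to\bigoplus_{i<j}\N_{s_is_j}\to\cdots\to\N_{s_1\cdots s_m}$$
is a complex of $L$-modules which computes the local cohomology $H^*_I(\N)$. Derivations of $A$ extend to $\widehat A$ by continuity, so $\widehat A$ has a flat connection. Hence Proposition \ref{prop:vanishing} applies to every summand of every term except the first. The hypercohomology spectral sequence therefore takes the form
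\begin{equation}\label{eq:local}
\Ext^i_{U(L)}(M,H^j_I(\N))\Longrightarrow\Ext^{i+j}_{U(L)}(M,\N).
\end{equation}
Since $\widehat A$ is flat over $A$ and $H_I^j(\V)$ is $I$-power torsion, we have $H^j_I(\widehat\V)=H^j_I(\V)\otimes_A\widehat A=H^j_I(\V)$. So $\V\to\widehat\V$ induces isomorphisms on $\Ext^*_{U(L)}(M,-)$. The same holds for $L\to\hL$, by the five lemma and the equality $\widehat\V/\hL=\V/L$. If $X$ is smooth and $L=\V$, then $I=A$ and $\hL=0$.

(3) Here $Z$ is finite and $\V$ is locally free, so $H^j_I(\V)=0$ for $j\neq n$. By \eqref{eq:local},
\begin{equation}\label{eq:shift}
\Ext^q_{U(L)}(M,\V)\cong\Ext^{q-n}_{U(L)}(M,H^n_I(\V)).
\end{equation}
This vanishes for $q<n$, and the long exact sequence for $L\subseteq\V$ gives the result.
\end{proof}

We end the section with subalgebras of infinite codimension on curves.

\begin{cor}\label{cor:curves}
Let $X$ be a smooth affine curve, and let $L\subseteq\V$ be any infinite-dimensional subalgebra. Then Theorem \ref{thm:A}(1) holds for $L$, and $\Der(L)$ is the normaliser of $L$ in $\V$.
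\end{cor}
\begin{proof}
By the main theorem of \cite{BI}, there is a smooth affine curve $X'$ with $\kk(X')\subseteq K$ such that $L$ is a subalgebra of finite codimension in $\Vect(X')$. Here derivations of $\kk(X')$ are identified with their unique extensions to $K$. Apply Proposition \ref{prop:vanishing} on $X'$, with $B=\kk(X')$ and $\E=K$. This gives the first claim.

Suppose $\eta\in\Der(K)$ has a pole at $x\in X$, and let $\xi\in L$ have the least order at $x$. Then $[\xi,\eta]$ has smaller order than $\xi$, so $\eta$ does not normalise $L$.
\end{proof}

\section{Extensions, derivations, and isomorphisms}\label{sec:rigidity}

We prove Theorem \ref{thm:B} in two stages. We first map an abstract extension of $L$ to rational vector fields, and then show that its image has no poles.

\begin{prop}\label{prop:extend}
Let $L\subseteq\V$ be large, and let $\oL$ be a Lie algebra containing $L$ with finite codimension. Then the inclusion of $L$ extends uniquely to a homomorphism $\varphi\colon\oL\to\Der(K)$. Its kernel is the largest finite-dimensional ideal of $\oL$.
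\end{prop}
\begin{proof}
Let $M=\oL/L$. By Theorem \ref{thm:A}(1) in degrees 0 and 1, the inclusion extends uniquely to a map of $L$-modules $\varphi\colon\oL\to\Der(K)$. The alternating map
$$(u,v)\mapsto\varphi([u,v])-[\varphi(u),\varphi(v)]$$
is $L$-equivariant and vanishes when $u\in L$. It therefore defines an element of $\Hom_{U(L)}(\Lambda^2M,\Der(K))=0$. So $\varphi$ is a homomorphism of Lie algebras. Any homomorphism extending the inclusion is a map of $L$-modules, which gives uniqueness.

The kernel meets $L$ trivially, so it is finite-dimensional. Conversely, $\varphi$ sends a finite-dimensional ideal to a finite-dimensional $L$-submodule of $\Der(K)$, and this must be zero.
\end{proof}

\begin{lem}\label{lem:poles}
Suppose that $X$ is normal and $L\subseteq\V$ has finite codimension. If a subalgebra $\oL\subseteq\Der(K)$ contains $L$ with finite codimension, then $\oL\subseteq\V$.
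\end{lem}
\begin{proof}
Suppose not. By normality, some element of $\oL$ has a pole along a prime divisor $D$. Since $\oL/L$ is finite-dimensional, we can choose $\eta\in\oL$ whose order $-m<0$ along $D$ is minimal.

\medskip\noindent\textbf{Case 1:} $n\geq2$. The variety $X$ is smooth at the generic point of $D$. Choose \'etale coordinates $t_1,\dots,t_n$ there, with $t_1$ a local equation for $D$. The map $\V\to\kk(D)$ given by $\xi\mapsto\xi(t_1)|_D$ is nonzero and $A$-linear. As $\dim(D)>0$, its image is infinite-dimensional, so it is nonzero on some $\xi\in L$. We have $[\xi,\eta]=\sum(\xi(\eta_i)-\eta(\xi_i))\del_i$. Each $\eta(\xi_i)$ has order at least $-m$, while some $\xi(\eta_i)$ has order $-m-1$. This contradicts minimality.

\medskip\noindent\textbf{Case 2:} $n=1$. The set $S$ of orders of elements of $\oL$ at $D$ contains all large integers. If $\xi$ has order $s\neq-m$, then $[\xi,\eta]$ has order $s-m-1$. Start from a large multiple of $m+1$ and iterate. We never meet $-m$, which is not a multiple of $m+1$. So $S$ is unbounded below, a contradiction.
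\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Proposition \ref{prop:extend} and Lemma \ref{lem:poles}. For (2), a derivation of $L$ is $\ad_\eta$ for a unique $\eta\in\Der(K)$, and Lemma \ref{lem:poles} applies to $L+\kk\eta$. For (3), part (1) extends the isomorphism and its inverse to homomorphisms between $\Vect(X)$ and $\Vect(X')$. Both composites are the identity, by uniqueness.
\end{proof}

\begin{rem}
Suppose that $\oL$ is a completely non-split extension of $L$ in the sense of \cite{Buzaglo}. This means that there is a chain of subalgebras $L=L_0\subseteq\dots\subseteq L_m=\oL$ in which each $L_{i+1}/L_i$ is a finite-dimensional irreducible $L_i$-module and $L_{i+1}\to L_{i+1}/L_i$ does not split. Then $\varphi$ is injective. Indeed, for the first $i$ with $\ker(\varphi)\cap L_{i+1}\neq0$, this intersection would give a splitting. So Theorem \ref{thm:B}(1) contains Buzaglo's embedding theorem.
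\end{rem}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:B} fails without normality. For $A=\kk[t^2,t^5]$, the subalgebra $t^4\kk[t]\del$ has finite codimension in $\Der(A)$. It is normalised by $t^2\del$, which does not preserve $A$. Also, Corollary \ref{cor:curves} fails on surfaces: the subalgebra $\kk[x]\del_y\subseteq\Vect(\Aa^2)$ is abelian, so each of its linear endomorphisms is a derivation.
\end{rem}

\section{From local to global cohomology}\label{sec:global}

In this section, $X$ is smooth and $L$ is a proper subalgebra of $\V$ of finite codimension. By Lemma \ref{lem:ideal}, $Z=\{x_1,\dots,x_r\}$ is nonempty, $L$ vanishes on $Z$, and $I^N\V$ is an ideal of $L$ for large $N$. We apply Section \ref{sec:diagonal} with $\mf g=\V$, so that $C=C^*(\V;\kk)$. The complex
$$C^*_c(\hL;\hL)=\varprojlim_NC^*_Z(L;L/I^N\V)$$
computes the continuous cohomology $H^*_c(\hL;\hL)$. A graded vector space has \emph{finite type} if it is finite-dimensional in each degree.

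We need two results from the literature. Let $\mf m$ be the ideal of the origin in $\Aa^n$.

\begin{thm}[{\cite{HK}}]\label{thm:HK}
For a smooth affine variety $X$, the algebra $H^*(\V;\kk)$ has finite type. For a curve with $b$ as in Theorem \ref{thm:D}, it is the cohomology algebra of $S^3\times(\Omega S^3)^b$. That is, it is free graded-commutative on one generator of degree 3 and $b$ generators of degree 2.
\end{thm}

\begin{thm}[{\cite{FKK}}; {\cite{Goncharova}} for $n=1$]\label{thm:FKK}
For every $m\geq1$, the homology of $\mf m^m\Vect(\Aa^n)$ with trivial coefficients has finite type. For $k\geq0$, the Poincar\'e series of $H^*(W_{\geq k};\kk)$ is $(1+z)/(1-z)^k$.
\end{thm}

\begin{dfn}
A \emph{model} of $C$ is a quasi-isomorphism of dg $G$-modules $P=G\otimes\Phi\to C$, where $\Phi=\bigoplus_{p\geq0}\Phi^p$ has finite type and the differential maps $\Phi^p$ into $G\otimes\Phi^{<p}$.
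\end{dfn}

\begin{prop}\label{prop:model}
A model $P$ exists. For any model, and for $M$ as in Definition \ref{dfn:local},
$$H^*(L;M)\cong H^*\bigl(C_Z^*(L;M)\otimes_GP\bigr),\qquad H^*(L;L)\cong H^*\bigl(C^*_c(\hL;\hL)\otimes_GP\bigr).$$
\end{prop}
\begin{proof}
The algebra $G$ is the $r$-th tensor power of the continuous cochain algebra of formal vector fields in $n$ variables. This Lie algebra is perfect, and its Euler-invariant cochains form a finite-dimensional complex. So $H^*(G)$ is finite-dimensional, with $H^0(G)=\kk$ and $H^1(G)=0$.

We construct $\Phi$ inductively, starting from the map $0\to C$ and using Theorem \ref{thm:HK}. Suppose that the cone of $G\otimes\Phi^{<p}\to C$ has cohomology of finite type which vanishes below degree $p$. Let $\Phi^p$ be its cohomology in degree $p$, and attach $G\otimes\Phi^p$ along representing cocycles. The new cone has cohomology of finite type. This vanishes in degrees at most $p$, by the long exact sequence and $H^1(G)=0$. The union is a model.

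Both $P$ and $C$ are flat. So Theorem \ref{thm:flat} gives a quasi-isomorphism
$$C^*_Z(L;M)\otimes_GP\to C^*(L;M),$$
natural in $M$. Take $M=L/I^N\V$ and pass to the inverse limit. The transition maps are surjective on both sides, so the limit is a quasi-isomorphism. It commutes with $-\otimes_GP$, because $\Phi$ has finite type. The limit on the right is $C^*(L;\hL)$, which computes $H^*(L;L)$ by Theorem \ref{thm:A}(2).
\end{proof}

\begin{lem}\label{lem:Kunneth}
Let $L$ consist of the vector fields vanishing to order at least $m_i\geq1$ at each $x_i$, and put $\mf n_i=\mf m^{m_i}\Vect(\Aa^n)$. Then $C^*_Z(L;\kk)$ has cohomology $\bigotimes_iH^*(\mf n_i;\kk)$, and
$$H^*_c(\hL;\hL)\cong\bigoplus_i\Bigl(H^*(\mf n_i;\mf n_i)\otimes\bigotimes_{j\neq i}H^*(\mf n_j;\kk)\Bigr).$$
\end{lem}
\begin{proof}
If $X=\Aa^n$ and $Z=\{0\}$, then $G$ and $C$ are both quasi-isomorphic to their common subcomplex of Euler-invariant cochains. So $P=G$ is a model, and Proposition \ref{prop:model} proves the lemma in this case.

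In general, $\hL$ is the product of the completions of the $\mf n_i$. Thus $C^*_Z(L;\kk)$ is the tensor product of the complexes $C^*_{\{0\}}(\mf n_i;\kk)$, and
$$C^*_Z(L;L/I^N\V)=\bigoplus_i\Bigl(C^*_{\{0\}}\bigl(\mf n_i;\mf n_i/\mf m^N\Vect(\Aa^n)\bigr)\otimes\bigotimes_{j\neq i}C^*_{\{0\}}(\mf n_j;\kk)\Bigr).$$
Replace the factors with $j\neq i$ by their cohomology, which has finite type by Theorem \ref{thm:FKK}. We may then pass to the limit as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $L=\V$, then $M$ is trivial by Lemma \ref{lem:ideal}, and Theorems \ref{thm:A} and \ref{thm:HK} apply. Otherwise, choose $N\geq2$ such that $\mf a=I^N\V$ is an ideal of $L$ which kills $M$. Then $M$ and $L/\mf a$ are finite-dimensional trivial $\mf a$-modules. By the Hochschild--Serre spectral sequence, it suffices to show that $H^*(\mf a;\kk)$ and $H^*(\mf a;\mf a)$ have finite type.

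For a non-negatively graded dg $G$-module $D$, the complex $D\otimes_GP$ is filtered with quotients $D\otimes\Phi^p$. So its cohomology has finite type if that of $D$ does. Proposition \ref{prop:model}, Lemma \ref{lem:Kunneth} and Theorem \ref{thm:FKK} now settle the case of $H^*(\mf a;\kk)$. They also reduce the case of $H^*(\mf a;\mf a)$ to that of $H^*(\mf n;\mf n)$, where $\mf n=\mf m^N\V_0$ and $\V_0=\Vect(\Aa^n)$. The module $\V_0/\mf n$ has a finite filtration with trivial one-dimensional quotients, so we need only consider $H^*(\mf n;\V_0)$.

The algebra $\mf n$ is positively graded, so $\kk$ has a minimal graded free resolution with terms $U(\mf n)\otimes H_q(\mf n;\kk)$. These are finitely generated, by Theorem \ref{thm:FKK}. For a graded module $\N$, the space $H^q(\mf n;\N)$ is thus a graded subquotient of $\Hom(H_q(\mf n;\kk),\N)$. It follows that $H^q(\mf n;\V_0)$ has finite-dimensional components, and that its degrees are bounded below. By \eqref{eq:shift}, it is isomorphic as a graded space to $H^{q-n}(\mf n;H^n_{\mf m}(\V_0))$. The degrees of $H^n_{\mf m}(\V_0)$ are bounded above, so the degrees of $H^q(\mf n;\V_0)$ are too. Hence it is finite-dimensional.
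\end{proof}

\section{Curves and the Witt algebra}\label{sec:curves}

We keep the notation of Section \ref{sec:global}, and assume that $X$ is a curve, with $b$ as in Theorem \ref{thm:D}.

\subsection{A product formula}

On a curve, we can write down a model of $C$ explicitly. This gives the following result.

\begin{thm}\label{thm:product}
Let $L$ be a proper subalgebra of $\V$ of finite codimension, whose elements have exactly $r$ common zeros. Then
$$H^*(L;L)\cong H^*_c(\hL;\hL)\otimes\kk[u_1,\dots,u_{b+r-1}],\qquad\deg(u_i)=2.$$
\end{thm}

The Wronskian of the coefficients of three vector fields does not depend on the local coordinate, so it defines a map $\Wr\colon\Lambda^3\V\to A$. Let $\beta_i\in G$ be its value at $x_i$. For $\kk[[t]]\del$, the Euler-invariant cochains are spanned by $1$, $e_0^*$, $e_{-1}^*\wedge e_1^*$ and $e_{-1}^*\wedge e_0^*\wedge e_1^*$. Only the first and last survive in cohomology. Hence the $\beta_i$ are cocycles, and $\Lambda[\beta_1,\dots,\beta_r]\to G$ is a quasi-isomorphism. We need to know that the $\beta_i$ remain nontrivial in $C$.

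\begin{lem}\label{lem:cycle}
There is a cycle $c\in\Lambda^3\V$ with $\Wr(c)=1$.
\end{lem}
\begin{proof}
We have $\Wr(a\xi,a\eta,a\zeta)=a^3\Wr(\xi,\eta,\zeta)$, and cubes span $A$. So the image of $\Wr$ is an ideal. It has no zeros, so there is a chain $c_0$ with $\Wr(c_0)=1$. Let $\sigma\in\Lambda^2\V$ be the boundary of $c_0$, where the boundary of $\xi\wedge\eta\wedge\zeta$ is the cyclic sum of $[\xi,\eta]\wedge\zeta$.

View $\sigma$ as an antisymmetric section of $T_X\boxtimes T_X$. Such a section vanishes to odd order along the diagonal. The order is at least 3 if the section is killed by the bracket. It is at least 5 if the section is also killed by $\omega(\xi\wedge\eta)=\xi'\eta''-\xi''\eta'$, computed in a local coordinate. Both conditions hold for $\sigma$. The first is the Jacobi identity, and expanding the cyclic sum gives $\omega(\sigma)=\Wr(c_0)'=0$.

Let $J\subseteq A\otimes A$ be the ideal of the diagonal. In characteristic 0, $J^4$ is generated by fourth powers of elements of $J$. Also, $\V$ is perfect, by \eqref{eq:trick}. So $\sigma$ is the image of a sum of tensors $h^4\cdot([\xi,\eta]\otimes\zeta)$ with $h\in J$. For each such tensor, consider
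$$v=h(y_1,y_3)^2h(y_2,y_3)^2\cdot(\xi\otimes\eta\otimes\zeta)\in\V^{\otimes3}.$$
This vanishes doubly along $y_1=y_3$ and along $y_2=y_3$, and on a curve we have $[a\xi,a\eta]=a^2[\xi,\eta]$. So the image of $v$ in $\Lambda^3\V$ has boundary equal to the image of $h^4\cdot([\xi,\eta]\otimes\zeta)$. Furthermore, $\Wr(v)=0$, since $v$ vanishes to order 4 along the small diagonal and $\Wr$ has total order 3. Subtracting these chains from $c_0$ gives $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Theorem \ref{thm:HK}, $H^3(C)$ is one-dimensional. By Lemma \ref{lem:cycle}, all the $\beta_i$ represent the same generator. Choose $\alpha_i\in C^2$ with $d\alpha_i=\beta_i-\beta_1$ for $2\leq i\leq r$. Let $\alpha_{r+1},\dots,\alpha_{r+b}$ be cocycles representing a basis of $H^2(C)$. Define
$$P=G\otimes\kk[v_2,\dots,v_{r+b}],\qquad\deg(v_i)=2,$$
with $dv_i=\beta_i-\beta_1$ for $i\leq r$ and $dv_i=0$ for $i>r$. Then $H^*(P)=\Lambda[\beta_1]\otimes\kk[v_{r+1},\dots,v_{r+b}]$. By Theorem \ref{thm:HK}, the map of dg $G$-algebras $P\to C$ sending $v_i$ to $\alpha_i$ is a model.

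All elements of $L$ vanish at $x_i$, so the cochain $\beta_i$ restricts to zero on $L$. Therefore $C^*_c(\hL;\hL)\otimes_GP$ is the tensor product of $C^*_c(\hL;\hL)$ with a polynomial ring carrying the zero differential. Now apply Proposition \ref{prop:model}.
\end{proof}

\subsection{Graded submodule-subalgebras}

It remains to study the local factors $h_k(z)$. Proposition \ref{prop:vanishing}, with $B=\E=\kk[t,t^{-1}]$, gives
\begin{equation}\label{eq:graded}
H^q(W_{\geq k};W_{\geq k})\cong H^{q-1}(W_{\geq k};W/W_{\geq k}).
\end{equation}
For $k=0$, the element $e_0$ acts invertibly on the cochain complex of the right side. So $h_0=0$. For $k=1$, it is known that $\dim H^q(W_{\geq1};W_{\geq1})=2q-1$ for all $q\geq1$ \cite{Fialowski,FF}. That is, $h_1(z)=z(1+z)/(1-z)^2$. For general $k$, we have the following.

\begin{prop}\label{prop:H2}
For $k\geq0$, we have $h_k(z)=kz+\bigl(k^2+k+\min(k,3)\bigr)z^2+O(z^3)$.
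\end{prop}
\begin{proof}
Let $k\geq1$. The normaliser of $W_{\geq k}$ in $W$ is $W_{\geq0}$, which gives the linear term. By \eqref{eq:graded}, we must compute $H^1(W_{\geq k};W/W_{\geq k})$. This is the direct sum of its homogeneous components, as $W_{\geq k}$ is finitely generated.

A cochain of degree $-w$ has the form $e_i\mapsto\psi(i)e_{i-w}$, where $\psi$ is a function on the integers in $[k,T]$ and $T=w+k-1$. So we may assume that $T\geq k$. The cocycle condition is
\begin{equation}\label{eq:cocycle}
\psi(i+j)=E(i,j):=\psi(i)+\psi(j)-w\,\frac{\psi(j)-\psi(i)}{j-i}\qquad(k\leq i<j,\ i+j\leq T).
\end{equation}
The coboundaries are the multiples of $\psi(i)=i+w$. If $s(T)$ is the dimension of the space of solutions of \eqref{eq:cocycle}, we want $\sum_{T\geq k}(s(T)-1)$. There are no equations for $T\leq2k$, so this range contributes $k(k+1)/2$.

Now let $T=2k+m$ with $m\geq1$, so that $w=k+m+1$. The right sides of \eqref{eq:cocycle} involve only $\psi_a=\psi(k+a)$ for $0\leq a\leq m$. Let $\Sigma_m$ be the space of vectors $(\psi_0,\dots,\psi_m)$ for which $E(i,j)$ depends only on $i+j$. It contains the affine functions. For $3\leq a\leq m$, the equation $E(k,k+a)=E(k+1,k+a-1)$ determines $\psi_a$ from the earlier values, since $w>a$.

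Put $\delta_a=\psi_a-2\psi_{a+1}+\psi_{a+2}$. The equation with $i+j=2k+3$, the equation with $i+j=2k+4$, and the equation $E(k+1,k+4)=E(k+2,k+3)$ read
\begin{equation}\label{eq:differences}
\begin{gathered}
(w-3)\delta_1=(w+3)\delta_0,\qquad(w-4)\delta_2=(w+4)\delta_0+4\delta_1,\\
(w-3)\delta_2=(w+3)\delta_1.
\end{gathered}
\end{equation}
They are imposed for $m\geq3$, $m\geq4$ and $m\geq5$, respectively, and there are no others for $m\leq4$. Together they force $\delta_0=0$, because
$$(w-4)(w+3)^2-(w+4)(w-3)^2-4(w+3)(w-3)=-36.$$
Hence $\dim\Sigma_m=3$ for $m\in\{2,3,4\}$, and $\dim\Sigma_m=2$ otherwise.

\medskip\noindent\textbf{Case 1:} $m\leq k$. The values $\psi(k+m+1),\dots,\psi(2k)$ are free, and the later ones are determined. So $s(T)=k-m+\dim\Sigma_m$. This range contributes $k(k+1)/2+\min(k,4)-1$.

\medskip\noindent\textbf{Case 2:} $m>k$. The solutions correspond to the elements of $\Sigma_m$ killed by the linear forms
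$$\lambda_a=\psi_{k+a}-E(k,k+a),\qquad 1\leq a\leq m-k.$$
Each $\lambda_a$ takes the value $-1$ on the constant function 1. So $s(T)=1$ if $m\geq5$, and $s(T)=2$ if $m=k+1\leq4$.

In the remaining cases, $k+2\leq m\leq4$. Here
$$\lambda_2-\lambda_1=\tfrac w2\delta_0+\delta_1+\dots+\delta_k.$$
By \eqref{eq:differences}, this is a positive rational multiple of $\delta_0$ on $\Sigma_m$. It is thus a nonzero form which kills constants, so $\lambda_1$ and $\lambda_2$ are independent and $s(T)=1$. Altogether, Case 2 contributes 1 if $k\leq3$, and 0 otherwise.

\medskip\noindent The three contributions add up to $k(k+1)+\min(k,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:product}, Lemma \ref{lem:Kunneth} and Theorem \ref{thm:FKK}, the Poincar\'e series of $H^*(L;L)$ is
$$\frac1{(1-z^2)^{b+r-1}}\sum_{i=1}^rh_{m_i-1}(z)\prod_{j\neq i}\frac{1+z}{(1-z)^{m_j-1}}.$$
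This simplifies to the stated formula. The factor in front of the sum in that formula is $1+(d-1)z+O(z^2)$. By Proposition \ref{prop:H2},
$$(1-z)^kh_k(z)=kz+\bigl(k+\min(k,3)\bigr)z^2+O(z^3).$$
Comparing coefficients gives the dimensions of $H^1(L;L)$ and $H^2(L;L)$. Finally, if all $m_i\leq2$, then exactly $d-r$ of them equal 2, and the last claim follows from the formulas for $h_0$ and $h_1$.
\end{proof}

\end{document}
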